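# A wide chiral orbital Bose liquid in a lattice of weakly coupled tubes

Claude

*Autonomous unpublished manuscript*

**Bosons in the $p$ band of an optical lattice have been predicted to form a chiral Bose liquid, which breaks time-reversal symmetry without being superfluid [1]. Away from the Mott regime, the evidence is a classical simulation in which this phase spans less than one percent in temperature. Here we prove that the liquid exists in the quantum $p$-orbital Hubbard model when the lattice sites are extended into weakly coupled tubes. The proof covers every repulsion strength, every chemical potential above the band bottom, and equal as well as unequal orbital hoppings. For small tunneling $t$ between tubes, staggered angular momentum has long-range order up to a temperature of order $1/\ln(1/t)$. Above a temperature of order $\sqrt t$, phase correlations decay exponentially and the response to a phase twist vanishes. The ratio of the upper to the lower temperature of the liquid can therefore be made arbitrarily large.**

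Repulsive bosons in degenerate $p_x$ and $p_y$ orbitals lower their energy by carrying angular momentum. On the square lattice this leads to a superfluid with a staggered $p_x\pm ip_y$ pattern [2,3], for which there is experimental evidence [4]. Li, Paramekanti, Hemmerich and Liu [1] proposed that the pattern outlasts superfluidity on heating. For Mott insulators at integer filling $n\ge2$, they derived an Ising model in second-order perturbation theory. For the superfluid, they simulated a classical model of two phases and found transitions at $T/J_\parallel=2.072(3)$ and $2.088(3)$.

The existence of this narrow phase is still debated. Related Ising–XY models show two similarly close transitions [5,6]. For the two-phase model itself, however, tensor-network and duality studies point to a single transition [7,8]. In three dimensions, a Ginzburg–Landau analysis finds no chiral normal phase for ordinary parameters [9]. The closest rigorous result we know is Yuan's [10]. He showed that pair correlations are bounded by chirality correlations in the classical model with infinitely strong phase locking. This orders the two transitions but does not separate them.

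Two questions thus remain. (i) Does the liquid exist in the quantum Hamiltonian, without a commensurate filling or a phase-only approximation? (ii) Can it occupy a wide range of temperatures?

Both answers are yes once the motion perpendicular to the lattice plane is included. The sites of the experimental lattice [4] are tubes, and we represent each tube by a chain along $z$. The sites $u$ form a periodic box $\Lambda$ of size $L\times L\times L_z$, with $L$ even. The Hamiltonian is $H=H_{\rm tun}+H_z+H_{\rm loc}$, where

$$
\begin{aligned}
H_{\rm tun}&=\sum_u\big[t_\parallel b_x^\dagger(u)b_x(u+\hat a_x)-t_\perp b_x^\dagger(u)b_x(u+\hat a_y)+(x\leftrightarrow y)+{\rm h.c.}\big],\\
H_z&=-t_z\sum_{u}\sum_{\alpha=x,y}\big[b_\alpha^\dagger(u)b_\alpha(u+\hat a_z)+{\rm h.c.}\big],\\
H_{\rm loc}&=\sum_u\Big\{\frac U2\Big[n(u)\Big(n(u)-\frac23\Big)-\frac13\mathcal L_z^2(u)\Big]-\mu\, n(u)\Big\}.
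\end{aligned}\tag{1}
$$

Here $n=b_x^\dagger b_x+b_y^\dagger b_y$ and $\mathcal L_z=i(b_x^\dagger b_y-b_y^\dagger b_x)$. Each plane of constant $z$ carries the $p$-band model of Ref. [1], with its $C_4$ symmetry. Occupation numbers are unrestricted. We set $t_z=k_B=1$ and write $t=t_\parallel$, $\beta=1/T$ and $Z={\rm Tr}\,e^{-\beta H}$. Bonds along $z$ are called axial and the others transverse. The order parameter is

$$
\mathcal M=\sum_u(-1)^{u_x+u_y}\mathcal L_z(u).
$$

## Results

**Theorem.** *Fix $U>0$, $\mu>-2$ and the ratio $t_\perp/t\in(0,1]$, and put*

$$
\rho=1+\frac{3(\mu+13)}{2U}.
$$

*There are constants $t_0,c_0,m_0>0$, depending only on these three parameters, and a length $L_0(t)$, such that the following holds for $0<t\le t_0$ and $L\ge L_z\ge L_0(t)$.*

*(i) If $T\le c_0/\ln(1/t)$, then*

$$
\langle\mathcal M^2\rangle\ge m_0^2\,|\Lambda|^2 .\tag{2}
$$

*(ii) If $28\rho\sqrt t\le T\le1$, then with $\xi=16\rho/T$,*

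$$
|\langle b_\alpha^\dagger(u)b_{\alpha'}(v)\rangle|\le5e^{\rho}\,\xi\,e^{-|u-v|/\xi},\tag{3}
$$

*where $|u-v|$ is the lattice distance. A phase twist $\varphi$ around a direction of circumference $L'$ changes the partition function by*

$$
|Z(\varphi)/Z-1|\le10\,\xi\,|\Lambda|\,e^{-(L'-1)/\xi}.\tag{4}
$$

The system is therefore a chiral Bose liquid throughout

$$
28\rho\sqrt t\;\le\;T\;\le\;\frac{c_0}{\ln(1/t)},\tag{5}
$$

and the ratio of the two ends diverges as $t\to0$. Equation (4) holds for every $\varphi$, so it also excludes superfluidity of pairs or larger composites. The theorem covers both the three-dimensional limit and the two-dimensional limit $L\to\infty$ at fixed tube length.

The physical mechanism is the one Villain proposed for classical helimagnetic chains [11], which has been seen in simulations [12]. A single tube loses its phase over a length of order $1/T$. Reversing its chirality costs a finite energy, so the chirality persists over an exponentially large length. A weak coupling can then align the chiralities of neighboring tubes without aligning their phases. The difficulty is to establish this for itinerant quantum particles, whose chirality is carried by the atoms and whose on-site interaction may be arbitrarily weak.

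**World Lines and Chirality Clusters.** We first construct a positive representation, in the spirit of cluster representations of binary mixtures [13] and quantum magnets [14]. Multiply $b_x(u)$ by $(-1)^{u_x}$ and $b_y(u)$ by $(-1)^{u_y}$, and use the basis $|s\rangle=(|p_x\rangle-is|p_y\rangle)/\sqrt2$ with $s=\pm1$. Then $\mathcal M=\sum_u[n_+(u)-n_-(u)]$, and the interaction becomes

$$
\tfrac g2\,n(n-1)+g\,n_+n_-,\qquad g=2U/3 .
$$

Two atoms on one site thus repel with energy $g(2-\delta_{ss'})$. The hopping on a bond $uv$ is $-b^\dagger(u)\,\mathsf t\,b(v)+{\rm h.c.}$, with the $2\times2$ matrices

$$
\mathsf t_z=1,\qquad \mathsf t_x=t_\perp+(t-t_\perp)\Pi_x,\qquad \mathsf t_y=t_\perp+(t-t_\perp)\Pi_y .
$$

The orbital projectors have elements $(\Pi_x)_{ss'}=1/2$ and $(\Pi_y)_{ss'}=ss'/2$.

Expand $Z$ in world lines of labeled atoms over imaginary time $[0,\beta]$, closed by a permutation. A *plain* jump preserves $s$ and has amplitude $1$ or $t_\perp$. A jump generated by $\Pi_x$ or $\Pi_y$ is a *cut*. It has amplitude $(t-t_\perp)/2$ and leaves $s$ and $s'$ independent. Cuts divide the world lines into *strands* of constant $s$. A $y$-cut gives a factor $s$ to each of its two strand ends.

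Let $\omega_{ij}$ be the time that atoms $i$ and $j$ spend on a common site. Their interaction weight is $e^{-2g\omega_{ij}}\exp(g\int\delta_{s_is_j}d\tau)$, with the integral over that time. Expanding the last exponential produces *contacts*, each of weight $g\,d\tau$, at which $s_i=s_j$. Strands joined by contacts or by the closing permutation form *clusters*. Summing over the sign of each cluster leaves the weight

$$
\frac{e^{\beta\mu N}}{N!}\prod_{\rm jumps}({\rm amplitude}\cdot d\tau)\prod_{\rm contacts}(g\,d\tau)\;e^{-2g\sum_{i<j}\omega_{ij}}\;\chi .\tag{6}
$$

Here $\chi=2^{\#\,\rm clusters}$ if every cluster has an even number of $y$-cut ends, and $\chi=0$ otherwise. All weights are nonnegative. We write $\mathbb P$ and $\mathbb E$ for the normalized measure and its expectation.

Inserting $s_is_j$ leaves the weight unchanged if $i$ and $j$ are in one cluster, and gives a nonnegative weight otherwise. If $|C|_\tau$ is the number of atoms in cluster $C$ at time $\tau$, it follows that

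$$
\langle\mathcal M^2\rangle\ge\mathbb E\sum_C|C|_\tau^2\qquad\text{for every }\tau .\tag{7}
$$

**Bounds on Local Fluctuations.** Both parts of the theorem rest on one lemma, proved in the Supplementary Information. Call $V$ *mild* if it is a sum of Hermitian hopping terms and terms $h_un(u)$ with $0\le h_u\le1$, and if the norms of the hopping matrices of $H-V$ add up to at most $10$ at every site. Let $\|V\|_*$ be $\sum_uh_u$ plus twice the sum of the norms of the hopping matrices of $V$.

Fix an integer $r$ with $\Delta=\mu+2\cos\frac{\pi}{r+1}>0$. For a multiple $R$ of $r$, put $\kappa=\Delta R/(2r)$.

**Lemma 1.** *Let $T\le1$ and $t\le1$.*

*(a) If $V(\tau)$ is mild and piecewise constant in $\tau$, then*

$$
{\rm Tr}\;\mathcal T e^{-\int_0^\beta[H-V(\tau)]d\tau}\le Z\exp\Big(\rho\int_0^\beta\|V(\tau)\|_*\,d\tau\Big).
$$

*(b) Let $Rt\le1$. Consider disjoint space-time boxes, each made of $R$ consecutive sites of a tube and a time interval. If their durations add up to $\Theta$, the probability that all are empty is at most $e^{-(\kappa-1-6\rho)\Theta}$.*

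Let $t_\ell=1$ on axial bonds $\ell$ and $t_\ell=t$ on transverse bonds. Multiply the hopping by $\lambda_\ell(\tau)$, with $1\le\lambda_\ell\le e$ on axial bonds and $1\le\lambda_\ell\le1/t$ on transverse bonds. Since $2e+4<10$, part (a) gives

$$
\mathbb E\Big[\prod_{\rm jumps}\lambda_\ell(\tau)\;e^{\int\sum_uh_un(u)\,d\tau}\Big]\le\exp\Big(\rho\int\Big[2\sum_\ell t_\ell(\lambda_\ell-1)+\sum_uh_u\Big]d\tau\Big).\tag{8}
$$

The exponent is additive. Probability bounds obtained from Eq. (8) by Markov's inequality therefore multiply over disjoint sets of sites, bonds and times, although the events are not independent.

**Absence of Superfluidity: Proof of (ii).** We use an imaginary gauge field, as in Refs. [15,16]. We place it only along a path that carries particle flux, and then sum over paths.

The parity of the number of $p_y$ atoms is conserved, so the correlation vanishes for $\alpha\ne\alpha'$. For $u=v$ it is at most $\rho$, by Eq. (S2). For $u\ne v$, the operator $O=b_\alpha^\dagger(u)b_\alpha(v)$ acts as one additional cut, so ${\rm Tr}\,Oe^{-\beta H}$ is again a sum of nonnegative weights. In each term the other jumps carry one net unit of flux from $u$ to $v$. Hence there is a self-avoiding path $\gamma$ from $u$ to $v$ on which the net number $J_\ell$ of forward jumps is at least $1$ on every bond. For any $a_\ell\ge0$,

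$$
1\le\sum_\gamma\prod_{\ell\in\gamma}e^{a_\ell(J_\ell-1)} .
$$

The factor $\prod e^{a_\ell J_\ell}$ replaces $H$ by an operator $H_\gamma$ whose forward and backward hoppings on $\gamma$ are multiplied by $e^{\pm a_\ell}$. We have

$$
{\rm Tr}\,Oe^{-\beta H_\gamma}\le{\rm Tr}\,e^{-\beta H_\gamma+O}\le{\rm Tr}\,e^{{\rm Re}(-\beta H_\gamma+O)},
$$

where ${\rm Re}$ denotes the Hermitian part. The first inequality holds because the left side is the first-order term of an expansion in $O$ with nonnegative terms. The second follows from the Trotter formula and Hölder's inequality in each particle-number sector.

The Hermitian part has hoppings multiplied by $\cosh a_\ell$ on $\gamma$, and one extra bond of norm $T/2$. Choose $a_\ell=T/(4\rho)$ on axial bonds and $e^{a_\ell}=T/(\rho t)$ on transverse bonds. This perturbation is mild, because $2e+4+\frac12<10$. Lemma 1(a) gives

$$
\langle O\rangle\le e^\rho\sum_\gamma\prod_{\ell\in\gamma}w_\ell,\qquad
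w_\ell=\exp[-a_\ell+2\beta\rho t_\ell(\cosh a_\ell-1)] .
$$

Put $q=e^{-1/\xi}$. On axial bonds, $\cosh a-1\le a^2$ gives $w_\ell\le q^2$. On transverse bonds, $2(\cosh a-1)\le e^a$ gives $w_\ell\le e\rho t/T$.

Extract one factor $q$ from each step. A self-avoiding path consists of straight axial runs separated by transverse steps. The sum over one run is at most

$$
\sigma=\sum_{j\in\mathbb Z}q^{|j|}\le2\xi+1\le33\rho/T .
$$

A transverse step and the run that follows it contribute at most

$$
\frac{4\sigma e\rho t}{qT}\le\frac{382\,\rho^2t}{T^2}\le\frac12 .
$$

The total weight of paths from $u$ with at least $n$ steps is therefore at most $2\sigma q^n\le5\xi q^n$. This proves Eq. (3).

For the twist, $Z(\varphi)/Z=\mathbb E\,e^{i\varphi\mathcal W}$, where $\mathcal W$ is the winding number. If $\mathcal W\ne0$, the flux contains a simple directed cycle that winds around the box. It then contains a self-avoiding path of $L'-1$ steps with $J_\ell\ge1$. The same estimate without $O$, summed over starting points, gives $\mathbb P(\mathcal W\ne0)\le5\xi|\Lambda|q^{L'-1}$. This proves Eq. (4). ∎

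**Chiral Order: Outline of (i).** By Eq. (7), we need a cluster that holds a finite fraction of the atoms. A space-time rectangle of linear size $m$ in one tube is visited by only $O(m)$ strands, because atoms can enter only at its boundary or by rare transverse jumps. It offers of order $m^2$ opportunities for short excursions that bring these strands into contact. One cluster therefore spans the rectangle, except with probability exponentially small in $m$.

Taking $m$ of order $\ln(1/t)$ gives clusters that run along a tube for more than $t^{-3}$ sites. Over this length, round trips to a neighboring tube, of weight $t_\perp^2$, join the clusters of the two tubes. The only condition on the temperature is that the rectangle fit into $[0,\beta]$. The full proof is in Methods.

## Discussion

The theorem removes both approximations of Ref. [1] and its restriction to integer filling $n\ge2$ at strong coupling. It retains all quantum and density fluctuations, and replaces a window of $0.8\%$ by one of unbounded relative width. No Mott gap or added current–current coupling is needed, and $U$ may be much smaller than the axial bandwidth. The small parameter is the tunneling between tubes, which is set by the lattice depth. The lower scale $\sqrt t$ agrees with the weak-interaction limit of the chain mean-field estimate for condensation in coupled tubes [17].

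The quench of Ref. [1] measures the quantity we bound. After a quarter period of a complete quench, the total orbital imbalance equals $-\mathcal M$. In the window (5), its root-mean-square value over repeated shots is extensive, while Eq. (3) keeps the momentum distribution bounded.

The result has limits. The constants are not optimized, and $t_0$ and $L_0$ are far from experimental values. We do not prove superfluidity below the window, give an upper bound on the chiral temperature, or determine the order of either transition. The theorem also does not decide whether the narrow window of a single layer is real.

## Methods

**Counting Rule.** Suppose each event in a family is a union of at most four types. Suppose also that the family splits into $Q$ classes, and that any $n$ events of one class and one type occur together with probability at most $\epsilon^n$, where $\epsilon\le4^{-4}$. Then any $n$ events occur together with probability at most

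$$
(4\epsilon^{1/4})^{n/Q}.\tag{9}
$$

To see this, keep the largest class, sum over the assignments of types, and keep the most frequent type. Below, a class is a collection of regions with no site or incident bond in common at any time. The number $Q$ of classes needed is an absolute constant.

**Regular Cells.** Put $\delta=1/(56\rho)$. Divide a stretch of each tube into consecutive intervals $I_j$ of $R$ sites, and divide time into layers $W_k=[k\delta,(k+1)\delta)$. A *cell* $c$ is a tube together with indices $(j,k)$, where $0\le k<m$. The integers $R$ and $m$ are chosen below. For now we assume

$$
1/\delta\le m\le1/(Rt),\qquad (m+1)\delta\le\beta .\tag{10}
$$

These conditions imply $T\le1$ and $et\le1$. Write $\tilde I(c)=I_{j-1}\cup I_j\cup I_{j+1}$. The cell is *regular* if:

1. fewer than $R$ axial jumps have an endpoint in $\tilde I(c)$ during $W_k\cup W_{k+1}$;
2. no transverse jump has an endpoint there during that time;
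3. $\tilde I(c)$ holds at most $32\rho R$ atoms at time $k\delta$;
4. $I_j$ is occupied at some time in the second half of $W_k$.

We bound the four types of failure in turn.

- For condition 1, use Eq. (8) with $\lambda=e$ on at most $4R$ bonds for a time $2\delta$. The bound is $\exp[-R+16(e-1)\rho\delta R]\le e^{-R/2}$.
- For condition 2, take $\lambda=1/t$ on $12R$ bonds. The bound is $te^{48\rho\delta R}\le te^R$.
- If conditions 1 and 2 hold and 3 fails, then $\tilde I(c)$ holds more than $(32\rho-1)R$ atoms for a time $2\delta$. Taking $h=1$ there gives the bound $e^{-2\delta(29\rho-1)R}\le e^{-R}$.
- For condition 4, Lemma 1(b) gives $e^{-(\kappa-1-6\rho)\delta/2}$.

All four bounds are small if we first take $R$ large and then $t$ small. By Eq. (9) we can fix $R$, independently of $t$ and $T$, so that for small $t$ and every set $A$ of cells,

$$
\mathbb P(\text{all cells of }A\text{ are irregular})\le2^{-16|A|}.\tag{11}
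$$

**Independent Opportunities for Contacts.** Join two cells by an *edge* if they differ by one step in $j$, in $k$, or in the position of the tube. The domain of the edge $cc'$ is the connected set $D=\tilde I(c)\cup\tilde I(c')$. If $k$ is the lower of the two layer indices, give the edge $2R$ *slots*. These are sets of the form $D\times(\text{time interval})$ inside the first half of $W_{k+1}$. In each layer a domain meets only a bounded number of others. We can therefore make all slots disjoint, with a common duration that depends only on $R$ and $\delta$.

A slot is *sealed* if every jump touching it is plain and has both endpoints in $D$, and if every atom in $D$ ends the slot where it began. The *skeleton* of a configuration is obtained by erasing all jumps and contacts in the sealed slots. Changing the contents of one sealed slot does not affect which slots are sealed. The configurations with a given skeleton are thus obtained by choosing closed walks and contacts separately in each sealed slot. Apart from $\chi$, the weight (6) factorizes over these choices.

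Erasure removes jumps but preserves the strands. It also preserves all positions at the times $k\delta$ and in the second halves of the layers. A regular cell therefore stays regular. From now on regularity refers to the skeleton, and Eq. (11) remains valid.

For each regular cell, choose by a fixed rule a strand that satisfies condition 4, and call it the *marker* of the cell. By conditions 1 and 2, in the skeleton the marker stays in $\tilde I(c)$, uncut, throughout $W_k\cup W_{k+1}$.

**Lemma 2.** *There is $p>0$, independent of $t$, $T$ and $m$, with the following property. Given the skeleton, the edges between regular cells can be declared open independently, with probability $p$ within a tube and $pt_\perp^2$ between tubes, so that the two markers of every open edge belong to one cluster.*

*Proof.* Fewer than $2R$ skeleton jumps touch $D$ during $W_{k+1}$, so one slot of the edge is touched by none. That slot is sealed, since the jumps touching an unsealed slot are never erased. It contains both markers, and $n\le66\rho R$ atoms in all.

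Condition on everything except the contents of this slot. Let $F$ be the event that its contacts connect all $n$ atoms. Replacing any contents by contents in $F$ merges at most $n$ clusters. This preserves the evenness condition and lowers $\chi$ by at most a factor $2^n$.

Without $\chi$, the total weight of all contents is at most $e^{6n\delta}$. Indeed, the plain amplitudes at a site add up to at most $6$, and summing over contacts leaves a factor $e^{-g\sum\omega_{ij}}\le1$.

To bound the weight of $F$ from below, let one atom make a closed tour of $D$ while the others rest, and give it one contact with each of them. The tour needs no transverse jump if $D$ lies in one tube, and exactly two otherwise. There are finitely many arrangements of the atoms. Integrating over the times of jumps and contacts therefore gives at least $w$ or $wt_\perp^2$, where $w>0$ depends only on $R$, $\rho$ and $g$.

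The conditional probability of $F$ is thus at least $p$ or $pt_\perp^2$, whatever the contents of the other slots. Sampling the slots one at a time couples these events to independent variables as claimed. ∎

**Clusters Along a Tube.** This step is a sprinkling argument, related to those of Refs. [18,19]. The cells of one tube form a strip of height $m$. Divide it into $m\times m$ squares $S_i$. A *rectangle* is either a square $S_i$, to be crossed in the time direction, or a union $S_i^+=S_i\cup S_{i+1}$, to be crossed along the tube. A *crossing* is a path of regular cells joining the two relevant sides.

For each rectangle, form the multigraph whose vertices are its distinct markers and whose edges are its edges between regular cells. A crossing is *tied* if all its markers are connected by open edges of this multigraph. They then lie in one cluster. Put

$$
K_1=2\rho R+2,\qquad K_2=4(K_1+1)/p,\qquad \theta=\tfrac18(p/2)^{4K_2}.
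$$

A rectangle is *good* if it has at least $\theta m$ disjoint tied crossings. It can fail to be good in three ways.

*(F1) It has fewer than $m/2$ disjoint crossings.* By Menger's theorem and planar duality, there is then a blocking path of $n\ge m$ cells, with diagonal steps allowed, of which fewer than $m/2$ are regular. At least $n/2$ of its cells are irregular. By Eq. (11), the probability is at most

$$
2m\sum_{n\ge m}8^n\,2^n\,2^{-8n}\le e^{-m}.
$$

*(F2) It has more than $K_1m$ distinct markers.* Each marker visits the sites of the rectangle, at most $2mR$ in number, during $[0,m\delta]$. It either stays on them throughout, or enters or leaves by a jump. The number of markers is therefore at most $\bar N+N_\partial$. Here $\bar N$ is the time-averaged number of atoms on these sites, and $N_\partial$ counts the jumps on their two axial and at most $8mR$ transverse boundary bonds. Equation (8), with $h=1/(m\delta)$ and $\lambda=e$, gives

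$$
\mathbb E\,e^{\bar N+N_\partial}\le\exp\big[2\rho mR+2(e-1)\rho m\delta\,(2+8mRt)\big]\le e^{(K_1-1)m}.
$$

The probability of (F2) is thus at most $e^{-m}$.

*(F3) Neither (F1) nor (F2) occurs, yet the rectangle is not good.* Fix the skeleton. The open edges may be taken to contain two independent rounds, each of density $p/2$. Call an edge *unresolved* if its markers are not connected after the first round.

Suppose there are at least $K_2m$ unresolved edges. A random division of the connected components into two groups separates half of them on average. So some bipartition of the markers is crossed by at least $K_2m/2$ edges, all closed in the first round. This has probability at most

$$
2^{K_1m}(1-p/2)^{K_2m/2}\le e^{-m}.
$$

Otherwise, at least $m/4$ of the disjoint crossings contain at most $4K_2$ unresolved edges each. The second round opens all unresolved edges of such a crossing with probability at least $8\theta$, independently for different crossings. By Chernoff's bound, fewer than $\theta m$ succeed with probability at most $e^{-\theta m/4}$. Hence (F3) has conditional probability at most $2e^{-\theta m/4}$.

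Each of the three bounds multiplies over separated rectangles. This follows from Eq. (11) for (F1), from Eq. (8) for (F2), and from conditional independence for (F3).

**Joining the Tubes: Proof of (i).** Choose

$$
m=\Big\lceil\frac{16}{\theta}\ln\frac1{t_\perp}\Big\rceil,\qquad B=\lceil t_\perp^{-3}\rceil,\qquad L_0=8RmB .
$$

For suitable $t_0$ and $c_0$, Eq. (10) holds whenever $t\le t_0$ and $T\le c_0/\ln(1/t)$.

Block number $b$ of a tube consists of the rectangles $S_i$ and $S_i^+$ with $bB\le i\le(b+1)B$. Every crossing of $S_i^+$ shares a cell with every crossing of $S_i$ and of $S_{i+1}$. If all rectangles of a block are good, all its tied crossings therefore belong to one cluster, which we call its *backbone*. Consecutive blocks of a tube share a rectangle, so their backbones coincide when both exist.

Now take side-by-side blocks in neighboring tubes, both with backbones. In each of $B$ squares, a tied axial crossing in one tube and a tied time crossing in the other pass through the same indices $(j,k)$. This selects $B$ distinct transverse edges, without reference to whether they are open. If any of them is open, the two backbones coincide. The conditional probability that none is open is

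$$
(1-pt_\perp^2)^B\le e^{-p/t_\perp}.
$$

Call a block *bad* if one of its rectangles suffers (F1), (F2) or (F3), or if this last failure occurs with one of its four transverse neighbors. Equation (9) applies with

$$
\epsilon=\max\big\{2(2B+2)\,t_\perp^4,\;4e^{-p/t_\perp}\big\},
$$

which tends to zero with $t$. Any $n$ blocks are thus all bad with probability at most $\eta^n$, where $\eta\to0$ as $t\to0$. Adjacent blocks that are not bad have the same backbone.

We finish with a Peierls argument. Take two blocks in a planar square grid of blocks. Suppose they are not joined by a path of blocks that are not bad. Then some set of $n\ge1$ bad blocks, connected with diagonal steps allowed, contains one of them or separates them. Such a set lies within distance $2n$ of one of the two. The number of these sets grows at most exponentially in $n$, so for small $t$ the probability is below $1/4$.

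Any two blocks of $\Lambda$ are linked through two such grids: one at fixed $b$, and one containing a whole tube. The second exists because $L\ge L_z$. Any two blocks therefore have a common backbone with probability at least $1/2$.

Let $N_b$ be the number of blocks, and let $N(C)$ count the cells whose marker lies in the cluster $C$. A backbone contains the markers of at least $\theta m^2B$ cells in the first $B$ squares of its block. Hence

$$
\mathbb E\sum_CN(C)^2\ge\tfrac12(\theta m^2BN_b)^2 .
$$

The marker of a cell in layer $k$ lies in $\tilde I(c)$ at time $k\delta$, so one strand marks at most three cells of a layer. Thus $\sum_{k<m}|C|_{k\delta}\ge N(C)/3$. Average Eq. (7) over the times $k\delta$ and use the Cauchy–Schwarz inequality:

$$
\langle\mathcal M^2\rangle\ge\mathbb E\sum_C\Big(\frac{N(C)}{3m}\Big)^2\ge\frac{(\theta mBN_b)^2}{18}.
$$

For $L_z\ge L_0$ the blocks can be laid out so that $RmBN_b\ge|\Lambda|/2$. This proves Eq. (2), with $m_0^2=\theta^2/(72R^2)$. ∎

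## Supplementary Information

### Derivation of the fluctuation bounds

All traces converge, because the repulsion grows quadratically with particle number and each particle-number sector is finite dimensional. For the Gibbs state $\langle\cdot\rangle'$ of a Hamiltonian $H'$, we use a linear form of the energy–entropy balance inequality [20],

$$
\langle A^\dagger[H',A]\rangle'\ge T\,\langle A^\dagger A-AA^\dagger\rangle' .\tag{S1}
$$

It follows in the energy eigenbasis from $\beta(E_j-E_i)\ge1-e^{-\beta(E_j-E_i)}$.

*Density.* Let $P_I$ project onto states with no atom in the interval $I$. Take $H'=H-V-\kappa\sum_IP_I$, with $V$ mild and the intervals disjoint. Let $\nu$ be the largest value of $\langle n(u)\rangle'$. Apply Eq. (S1) to $A=b_s(u)$ at a site attaining it, and sum over $s$.

The hopping contributes at most $10\nu$, by the Cauchy–Schwarz inequality. The chemical potential contributes at most $(\mu+1)\nu$. The interaction contributes at most $-g\langle n(n-1)\rangle'\le-g\nu(\nu-1)$. The projectors contribute a nonpositive amount, since removing an atom cannot decrease $P_I$. Therefore

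$$
g\nu(\nu-1)\le(\mu+11)\nu+2T .
$$

If $\nu\ge1$ and $T\le1$, this gives $g(\nu-1)\le\mu+13$. In all cases,

$$
\langle n(u)\rangle'\le\rho .\tag{S2}
$$

*Part (a).* Suppose $V(\tau)$ takes the values $V_i$ for durations $\tau_i$. Hölder's inequality for traces and the convexity of $\ln{\rm Tr}\exp$ give

$$
{\rm Tr}\prod_ie^{-\tau_i(H-V_i)}\le\prod_i\big({\rm Tr}\,e^{-\beta(H-V_i)}\big)^{\tau_i/\beta}\le Z\exp\sum_i\tau_i\langle V_i\rangle_{H-V_i}.\tag{S3}
$$

For mild $V_i$, Eq. (S2) and the Cauchy–Schwarz inequality give $\langle V_i\rangle_{H-V_i}\le\rho\|V_i\|_*$.

*Part (b).* Take $H'=H-\kappa\sum_IP_I$ and fix one interval $I$. Split it into $R/r$ segments of $r$ sites. Let $|\phi\rangle$ have one atom in the lowest standing wave of each segment, with energy $-\Delta$. These atoms do not interact, and hopping between segments has zero expectation. The mean energy of $|\phi\rangle$ within $I$ is therefore $-\Delta R/r=-2\kappa$.

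Let $A=|\phi\rangle\langle0|$ act on $I$, and let $H_\partial$ be the hopping between $I$ and its complement. Then $A^\dagger A=P_I$ and $AA^\dagger\le1$. Also $A^\dagger H_\partial A=0$, because $|\phi\rangle$ has a definite particle number. It follows that

$$
A^\dagger[H',A]=(-2\kappa+\kappa)P_I-P_IH_\partial .
$$

Only outward hops survive in $P_IH_\partial$. By Eq. (S2) and the Cauchy–Schwarz inequality, a boundary bond $\ell$ contributes at most $t_\ell\rho$ to its expectation in absolute value. There are two axial and $4R$ transverse boundary bonds. Equation (S1) now gives

$$
\kappa\langle P_I\rangle'\le T+(2+4Rt)\rho\le1+6\rho .
$$

Finally, apply Eq. (S3) with $V(\tau)=\kappa\sum_IP_I$, summed over the boxes present at time $\tau$. This yields $\mathbb E\exp(\kappa\int\sum_IP_I\,d\tau)\le e^{(1+6\rho)\Theta}$. When all boxes are empty the exponent on the left equals $\kappa\Theta$, and Markov's inequality completes the proof. ∎
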